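\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate[0]{label=(\alph*)}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde b}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\bcov}{\mathrm{BCOV}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Regularity of metrics on Hodge bundles and minimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
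We determine the exact order of the singularity of the $L^2$-metric for a Kulikov family of Calabi--Yau varieties. The base has any dimension, and nothing is assumed on the discriminant or on the singular fibers. The answer, logarithmic factor included, is given by the minimal exponent of the singular fiber and its multiplicity. In particular, the metric is of class $C^{2k}$ if and only if the fiber has $k$-rational singularities. Over a curve, we locate these invariants in the limit Hodge structure. We deduce analogous results for the BCOV metric.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is about the way in which the $L^2$-metric on the Hodge bundle of a Calabi--Yau family fails to be smooth at a singular fiber. Over a disc, Eriksson, Freixas i Montplet and Mourougane \cite[Thm.~A]{EFM} proved that a frame $\eta$ of this bundle satisfies
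\begin{equation}\label{eq:EFM}
-\log\|\eta\|^2=\alpha\log|s|^2-\beta\log\big|\log|s|^2\big|+O(1).
\end{equation}
Here $1-\alpha$ is a log-canonical threshold and $\beta$ is a degeneracy index, and both can be read on $\Gr_F^nH^n_{\lim}$. They vanish as soon as the special fiber has canonical singularities, and then \eqref{eq:EFM} only says that the metric is bounded. We find the exact order of the singularity whether or not the metric is bounded, and over a base of any dimension.

The model case is a family of threefolds acquiring a node. The periods show that $\|\eta\|^2$ is a smooth function minus a term of order $|s|^2\,|\log|s||$. The log-canonical threshold does not see this term. It is accounted for by the minimal exponent of the node, which is $2$.

Throughout the introduction, $f\colon X\to S$ is a flat projective morphism of smooth complex algebraic varieties, with connected fibers of dimension $n$, and $r=\dim S$. We fix a point $0\in S$ with singular fiber $X_0$, and \'etale coordinates $s_1,\dots,s_r$ centered at $0$. We assume that $f$ is a \emph{Kulikov family}: $f_*K_{X/S}$ has a local frame $\eta$ which, as a section of $K_{X/S}$, has no zero near $X_0$. An example is the family of all hypersurfaces of degree $n+2$ in $\mathbb P^{n+1}$. On the smooth locus we put $\|\eta\|^2(s)=|\int_{X_s}\eta\wedge\overline\eta|$.

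Let $f_i=s_i\circ f$, and let $(\sigma+1)\tb(\sigma)$ be the Bernstein--Sato polynomial of $\sum y_if_i$ along $X_0\times(\CC^r\setminus0)$. We denote by $-\ta$ the largest root of $\tb$ and by $m$ its multiplicity, and we set
$$\gamma=\ta-r .$$
By \cite{CDMO}, $\ta$ is the minimal exponent of $X_0$ in $X$, and $\min(\ta,r)$ is its log-canonical threshold. We write $\Delta_hu(s)=u(s+h)-u(s)$, and $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{main}\label{A}
Let $U$ be a sufficiently small ball centered at $0$, and let $\rho\to0$.
\begin{enumerate}
\item If $\gamma\le0$, then
$$\sup_{s\in U}\ \frac1{\rho^{2r}}\int_{B(s,\rho)}\|\eta\|^2\ \asymp\
\begin{cases}\rho^{2\gamma}|\log\rho|^{m-1}&\text{if }\gamma<0,\\ |\log\rho|^{m}&\text{if }\gamma=0.\end{cases}$$
\item If $\gamma>0$, then $\|\eta\|^2$ extends continuously, and for every integer $q>2\gamma$
$$\sup_{s\in U,\ |h|\le\rho}\big|\Delta_h^q\|\eta\|^2(s)\big|\ \asymp\ \rho^{2\gamma}|\log\rho|^{m-1}.$$
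\item For an integer $q\ge0$, the $L^2$-metric extends to a hermitian metric of class $C^q$ near $0$ if and only if $q<2\gamma$. In particular, it is $C^{2k}$ if and only if $X_0$ has $k$-rational singularities.
\end{enumerate}
\end{main}

The upper bounds need neither the Kulikov nor the Calabi--Yau hypothesis. They hold for the direct image of any smooth compactly supported density by a flat morphism of smooth varieties (Theorem \ref{thm:fiber}). The Kulikov hypothesis cannot be removed from the two-sided statement: without it, the regularity is not determined by the singularities (Remark \ref{rem:multiple}).

For $r>1$, Kim \cite{Kim} determined the divisorial part of the singularity of the $L^2$-metric, and Takayama \cite{Tak} obtained expansions of fiber integrals, both on models with normal crossing discriminant. Over a curve, \eqref{eq:EFM} was extended to other direct images in \cite{EFM2,EF,Yos}. The link between rational singularities and continuity of direct images of measures is due to Aizenbud--Avni \cite{AA}, and to Reiser \cite{Rei} in the archimedean case. Their integrability is studied in \cite{GHS}. Up to a factor $\rho^{-\varepsilon}$, the upper bound in (a) follows from the stability theorem of Demailly--Koll\'ar \cite{DK}, see also \cite{PS}. The closest work to ours is that of Davis--L\H{o}rincz--Yang \cite{DLY}. Extending a theorem of Loeser \cite{Loe}, they show that $\ta$ and $m$ describe the first nontrivial pole of the distribution $|g|^{2\sigma}$ attached to a single function $g$. Our lower bounds rest on their theorem and their method. The main new point is the upper bound, which is uniform in $s$ and has no loss.

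Over a curve the first singular term can be isolated, and it has a Hodge theoretic meaning.

\begin{main}\label{B}
Suppose $r=1$. Put $k=\lceil\gamma\rceil$, and let $\ell=m$ if $\gamma\in\ZZ$ and $\ell=m-1$ otherwise.
\begin{enumerate}
\item There are a polynomial $P$ and a constant $c>0$ such that
$$\|\eta\|^2=P(s,\bar s)+(-1)^k\,(c+o(1))\,|s|^{2\gamma}\,\big|\log|s|\big|^{\ell}.$$
\item The monodromy is trivial on $F^{n-k+1}H^n_{\lim}$, and $\exp(2\pi i\ta)$ is an eigenvalue of its semi-simple part on $\Gr_F^{n-k}\Gr^W_{n+\ell}H^n_{\lim}$. In particular the monodromy is not trivial on $F^{n-k}H^n_{\lim}$.
\end{enumerate}
\end{main}

For $k=0$ this is \cite[Thm.~A]{EFM} for Kulikov families, with $\alpha=-\gamma$ and $\beta=\ell$. The triviality statement in (b) is a known consequence of Saito's theory, compare \cite{KL}. The rest of (b) shows that it is optimal. Thus a Kulikov family over a curve is smooth at a point if and only if the local monodromy on $H^n$ is trivial.

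Our last statement concerns the BCOV metric of Fang--Lu--Yoshikawa \cite{FLY} on the K\"ahler extension $\widetilde\lambda_\bcov$. It identifies the bounded remainder in \cite[Thm.~C]{EFM}, again over any base. Let $\chi$ be the Euler characteristic of a smooth fiber, and let $\delta_i$ be local equations of the divisorial components of the discriminant. Let $c_i$ be the value of $\alpha_\bcov-\chi\alpha/12$ on a general curve transverse to $\delta_i=0$. In \emph{loc.~cit.} this number is computed in terms of vanishing cycles.

\begin{main}\label{C}
There is a frame $\Theta$ of $\widetilde\lambda_\bcov$ near $0$ such that
$$\prod_i|\delta_i|^{2c_i}\cdot\|\Theta\|^2_\bcov=\|\eta\|^{\chi/6}.$$
If $\chi\neq0$, the metric defined by the left hand side extends to a $C^q$ metric if and only if $q<2\gamma$. If $r=1$ and $\gamma>0$, there are a polynomial $P$ and $c>0$ such that
$$-\log\|\Theta\|^2_\bcov=\alpha_\bcov\log|s|^2+P(s,\bar s)+(-1)^{k+1}\chi\,(c+o(1))\,|s|^{2\gamma}\big|\log|s|\big|^\ell .$$
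\end{main}

The dyadic pieces of $\|\eta\|^2$ are oscillatory integrals with phase $\sum y_i(f_i-s_i)$. In section \ref{sec:osc} we bound such integrals uniformly in $s$, with a loss $\rho^{-\varepsilon}$, by viewing their high moments as single oscillatory integrals. In section \ref{sec:fiber} we remove the loss. The theorems are deduced in sections \ref{sec:L2} and \ref{sec:bcov}.

\section{Degeneration of oscillatory integrals}\label{sec:osc}
\subsection{Background on minimal exponents}\label{background}
Let $g$ be a regular function on a smooth variety $Y$, nowhere locally constant. For $x\in Y$, let $b(\sigma)=(\sigma+1)\tb(\sigma)$ be the local Bernstein--Sato polynomial of $g-g(x)$ at $x$. If $x$ is a critical point, the \emph{type} of $g$ at $x$ is the pair $e_x(g)=(\ta_x(g),m_x(g))$, where $-\ta_x(g)$ is the largest root of $\tb$ and $m_x(g)$ is its multiplicity. At other points the type and $\ta_x(g)$ are $\infty$. For a rational number $a>0$ and an integer $m\ge1$ we put
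$$\omega_{a,m}(\rho)=\rho^{2a}|\log\rho|^{m-1},\qquad 0<\rho\le1/2 .$$
We write $(a',m')\succeq(a,m)$ if $\omega_{a',m'}=O(\omega_{a,m})$, and $\infty$ is the largest type. The type is unchanged by adding dummy variables, or by multiplying $g-g(x)$ by a unit. The condition $e_x(g)\succeq(a,m)$ is open in $x$. Neighborhoods are taken in the classical topology, and a \emph{test density} is a smooth compactly supported form of top degree.

We will use the following five results. In the local statements we assume $g(x)=0$.

\smallskip\noindent\textbf{(B)} \emph{Expansions} \cite{Bar,Igu}. For a test density $\nu$, the density $u$ of $g_*\nu$ has at $0$ an asymptotic expansion
$$u(z)\sim\sum c_{p,p',j}(\nu)\,z^{p-1}\bar z^{p'-1}(\log|z|^{-2})^j,\qquad p-p'\in\ZZ,$$
which can be differentiated termwise. For $\nu$ supported in a fixed compact set, $j$ is bounded and $p,p'$ are rational numbers, bounded below and with bounded denominators. By the Banach--Steinhaus theorem, each coefficient, and the constant in each remainder, is bounded by a multiple of some $C^L$-norm of $\nu$.

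\smallskip\noindent\textbf{(Z)} \emph{Poles} \cite{DLY}. Let $Z_g(\sigma,\nu)=\int|g|^{2\sigma}\nu$. On every small neighborhood of $x$, the largest pole of the distribution $Z_g(\sigma,\cdot)/\Gamma(\sigma+1)$ is $-\ta_x(g)$, and its order is $m_x(g)$.

\smallskip\noindent\textbf{(V)} \emph{The $V$-filtration}. Let $\mathcal B_g=\bigoplus_j\mathcal O_Y\partial_t^j\delta$ be the graph module, with $F_k\mathcal B_g=\bigoplus_{j\le k}\mathcal O_Y\partial_t^j\delta$. We index $V$ so that $N=\partial_tt-\lambda$ is nilpotent on $\Gr_V^\lambda$. A section $v$ lies in $V^\lambda$ if and only if the roots of its $b$-function $b_v$ are $\le-\lambda$. In that case the multiplicity of $-\lambda$ in $b_v$ is the least $l$ with $N^lv\in V^{>\lambda}$. By \cite[Prop.~6.12]{MP},
\begin{equation}\label{eq:div}
\tb(\sigma-k)\ \big|\ b_{\partial_t^k\delta}(\sigma)\ \big|\ (\sigma+1)\,\tb(\sigma-k).
\end{equation}

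\smallskip\noindent\textbf{(P)} \emph{Polarizations} \cite{SS,DLY}. For $0<\lambda<1$, the primitive part of $\G r^W_l\Gr_V^\lambda\mathcal B_g$ is a polarized complex Hodge module. Up to a sign depending on $l$ and $\dim Y$, the polarization is induced by $\mathsf S(N^l\,\cdot,\bar{\,\cdot\,})$. Here $\mathsf S$ is obtained by testing the tautological pairing of $\mathcal B_g$ against $|t|^{2\sigma}$ and taking the residue at $\sigma=-\lambda$. Moreover, for a polarized Hodge module with strict support $Z$, the pairing of a section of the lowest Hodge piece with itself is a positive measure up to sign. The sign depends only on the index of this piece, the weight, $\dim Y$ and $\dim Z$.

\smallskip\noindent\textbf{(R)} \emph{Restriction}. If $H$ is a smooth hypersurface through $x$ on which $g$ is not constant near $x$, then $\ta_x(g)\ge\ta_x(g|_H)$ \cite[Thm.~E]{MP}. If $g$ and $g|_H$ are reduced, Olano's weighted Hodge ideals satisfy $I_p^{W_l}(g|_H)\subseteq I_p^{W_l}(g)\cdot\mathcal O_H$ \cite{Ola}. By the same reference, $I_p^{W_l}(g)$ consists of the functions $\sum_{j\le p}j!\,g^{p-j}v_j$ for which $v=\sum_{j\le p}v_j\partial_t^j\delta$ satisfies $v\in V^1$ and $N^lv\in V^{>1}$.

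\subsection{A single phase}
We first translate (Z) and (P) into statements on oscillatory integrals. This subsection follows the ideas of \cite{DLY}.

\begin{prop}\label{prop:single}
Let $\Omega\subseteq Y$ be an open set on which $e_x(g)\succeq(a,m)$ and $g$ has no critical value other than $0$. Put $k=\lceil a\rceil-1$, and let $\ell=m$ if $a\in\ZZ$ and $\ell=m-1$ otherwise. There is a distribution $\mu_g$ on $\Omega$, with support $\{x: e_x(g)=(a,m)\}$, such that for every test density $\nu$ on $\Omega$
\begin{align}
\int e^{i\re(\tau g)}\nu&=(\mu_g(\nu)+o(1))\,\omega_{a,m}(|\tau|^{-1})&&(\tau\in\CC,\ \tau\to\infty),\label{eq:osc}\\
u(z)&=P(z,\bar z)+\big((-1)^kC\mu_g(\nu)+o(1)\big)|z|^{2a-2}\big|\log|z|\big|^\ell&&(z\to0).\label{eq:dens}
\end{align}
Here $u$ is the density of $g_*\nu$, $P$ is a polynomial, and $C=C(a,m)>0$.
\end{prop}
\begin{proof}
By a partition of unity, we may assume that the functional equation for a local Bernstein--Sato polynomial $b$ holds on $\supp\nu$. A nonzero term of index $(p,p',j)$ in (B), with $p'\le p$ say, gives a pole of order at least $j+1$ at $\sigma=-p'$ of $\int g^{\sigma+p'-p}\bar g^{\sigma}\nu$. By the conjugate functional equation, this order is at most the order of vanishing of $b(\sigma)b(\sigma+1)\cdots b(\sigma+L)$ at $-p'$, for $L$ large. Hence, if $p'<a$, then $p'$ is a positive integer and $j=0$, so the term is a monomial. If $p'=a$, then $j\le\ell$. This proves \eqref{eq:dens}, with $\mu_g$ a positive multiple of $(-1)^kc_{a,a,\ell}$. The latter is proportional to the coefficient of $(\sigma+a)^{-\ell-1}$ in $Z_g$, so its support is given by (Z).

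The left hand side of \eqref{eq:osc} is the Fourier transform of $u$, which may be computed termwise. Monomials and terms with $p+p'>2a$ are negligible. For $\tau\ne0$, the transform of $|z|^{2a-2}(\log|z|^{-2})^j$ is
$$(-\partial_a)^j\big(A(a)|\tau|^{-2a}\big),\qquad A(a)=\pi4^a\,\Gamma(a)/\Gamma(1-a).$$
If $a\notin\ZZ$, then $(-1)^kA(a)>0$. If $a\in\ZZ$, then $A(a)=0$ and $(-1)^{k+1}A'(a)>0$. This gives \eqref{eq:osc}.
\end{proof}

By a partition of unity, whatever the critical values are,
\begin{equation}\label{eq:O}
\int e^{i\re(\tau g)}\nu=O\big(\omega_{a,m}(|\tau|^{-1})\big)\quad\text{if } e_x(g)\succeq(a,m)\text{ on }\supp\nu .
\end{equation}
We also recover the Thom--Sebastiani formula for types. Write $(g\oplus g')(x,x')=g(x)+g'(x')$.

\begin{cor}\label{cor:TS}
If $e_x(g)=(a,m)$ and $e_{x'}(g')=(a',m')$, then $g\oplus g'$ has type $(a+a',m+m'-1)$ at $(x,x')$, and $\mu_{g\oplus g'}=\mu_g\otimes\mu_{g'}$ near this point.
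\end{cor}
\begin{proof}
For a product test density, the integral \eqref{eq:osc} of $g\oplus g'$ is the product of those of $g$ and $g'$. A nonzero distribution is nonzero on some product density. It remains to compare the leading terms.
\end{proof}

\begin{prop}\label{prop:pos}
The distribution $\mu_g$ is positive.
\end{prop}
\begin{proof}
If $a<1$ this follows from \eqref{eq:dens}, since $\nu\ge0$ implies $u\ge0$. By Corollary \ref{cor:TS} we may therefore replace $g$ by $g+w_1^d+\dots+w_e^d$, with $d\gg e\gg0$. In this way we can assume that $a=k+\lambda$ with $0<\lambda<1$, and that the critical locus has codimension at least $m+2k$.

By (V), $F_{k-1}\Gr_V^\lambda\mathcal B_g=0$, the section $\partial_t^k\delta$ lies in $V^\lambda$, and its class $v$ is killed by $N^m$. So $v$ defines a section of the lowest Hodge piece of the primitive part of $\Gr^W_{m-1}$. Up to a sign depending on $m$, we have
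$$\mathsf S(N^{m-1}v,\bar v)=\operatorname*{Res}_{\sigma=-\lambda}\ (\sigma+\lambda)^{m-1}\big(\sigma(\sigma-1)\cdots(\sigma-k+1)\big)^2Z_g(\sigma-k,\cdot),$$
which is a positive multiple of $(-1)^k\mu_g$. Decompose by strict support. By (P), $\mu_g$ is a sum of positive measures multiplied by signs, and the sign attached to a support $Z$ depends only on $k$, $m$, $\dim Y$ and $\dim Z$. These four numbers are also realized, with suitable dummy variables and $d\gg0$, by
$$(x_1\cdots x_m)^d+z_1^2+\dots+z_{2k}^2+w_1^d+\dots+w_{e'}^d,\qquad e'=\operatorname{codim}Z-m-2k .$$
Each summand has minimal exponent less than $1$. The distribution of this function is thus a nonzero positive measure on a linear space of dimension $\dim Z$. Hence all the signs are $+$.
\end{proof}

\subsection{Semicontinuity of the type}
For the minimal exponent alone, the next statement is \cite[Thm.~E]{MP}. We need it with multiplicities.

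\begin{prop}\label{prop:semi}
\begin{enumerate}
\item Let $H\subseteq Y$ be a smooth subvariety through $x$, on which $g$ is not constant near $x$. Then $e_x(g)\succeq e_x(g|_H)$.
\item Let $G$ be a regular function on $Y\times\Aff^q$, and $G_t=G(\cdot,t)$. The condition $e_x(G_t)\succeq(a,m)$ is open in $(x,t)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We may assume $g(x)=0$ and, by (R), that the two minimal exponents have the same finite value $a$. Choose $M\ge2$ such that $Ma=p+1$ is an integer. Let $h=g^{\oplus M}$ on $Y^M$ and $h'=h|_{H^M}$, and work at $(x,\dots,x)$. Both functions have minimal exponent $p+1$.

By (V), $\partial_t^j\delta\in V^1\mathcal B_h$ for $j\le p$. Hence $N\partial_t^j\delta=t\partial_t^{j+1}\delta\in V^2$ for $j<p$. By the description in (R), the ideal $I_p^{W_l}(h)$ with $l\ge1$ is therefore trivial if and only if $N^l\partial_t^p\delta\in V^{>1}$. By \eqref{eq:div}, the least such $l$ is $m(h)$ or $m(h)+1$. The same holds for $h'$.

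Join $H^M$ to $Y^M$ by a chain of smooth hypersurfaces. The restrictions of $h$ to its members have minimal exponent at least $1$, so they are reduced. Now (R) gives $m(h)\le m(h')+1$. By Corollary \ref{cor:TS} this reads $M\,m_x(g)\le M\,m_x(g|_H)+1$. Since $M\ge2$, we get $m_x(g)\le m_x(g|_H)$.

(b) Replacing $G$ by $G-c$, with $c$ a new parameter, it is enough to consider points where $G=0$. Suppose that the condition holds at $(x_0,t_0)$. Let $T\subseteq\Aff^q$ be an irreducible subvariety through $t_0$, and $\widetilde T\to T$ a resolution. By (a), the pull-back $\widetilde G$ to $Y\times\widetilde T$ has type $\succeq(a,m)$ above $(x_0,t_0)$. By properness, this remains true above a product neighborhood $\Omega\times\Omega'$.

Let $T^\circ\subseteq T$ be a dense Zariski open set over which $\widetilde T\to T$ is an isomorphism and a log resolution of $\widetilde G=0$ has relative normal crossings. On $T^\circ$, the Laurent coefficients of $Z_{G_t}(\sigma,\nu)$ are smooth in $t$. Their integrals against a test density $\nu'$ on $T^\circ$ are the coefficients of $Z_{\widetilde G}(\sigma,\nu\otimes\nu')$. So (Z) shows that $e_x(G_t)\succeq(a,m)$ at the zeros of $G$ in $\Omega\times(\Omega'\cap T^\circ)$. We conclude by noetherian induction, applying the same argument to the components of $T\setminus T^\circ$.
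\end{proof}

The following deformation to a Thom--Sebastiani sum is close to the one used by Dirks--Musta\c{t}\u{a} for Teissier's conjecture \cite{DM}.

\begin{lem}\label{lem:scale}
Let $G$ be regular on $Y\times\Aff^1$, with $e_x(G_0)\succeq(a,m)$, and let $d\ge1$. Then $G(\cdot,t)+wt^d$ has type $\succeq(a+1/d,m)$ at $(x,0,w_0)$, for every $w_0\in\CC$.
\end{lem}
\begin{proof}
Introduce one more variable $c$, and put $\widetilde G=G(\cdot,ct)+wt^d$. Its restriction to $c=0$ is $G_0\oplus wt^d$, and $wt^d$ has type $(1/d,1)$ at the origin. By Corollary \ref{cor:TS} and Proposition \ref{prop:semi} (a), $\widetilde G$ has type $\succeq(a+1/d,m)$ at $(x,0,0,0)$. The same then holds at $(x,0,c^dw_0,c)$ for small $c\ne0$. In the coordinates $(ct,c^{-d}w,c)$, the function $\widetilde G$ is the one in the statement, with $c$ as a dummy variable.
\end{proof}

\subsection{A uniform estimate}
Over the reals, the decay rate of an oscillatory integral can get worse under small perturbations of the phase \cite{Var}. We show that this does not happen over $\CC$. Iterated Thom--Sebastiani sums have been used to study direct images of measures by Glazer--Hendel \cite{GH}.

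\begin{prop}\label{prop:unif}
Let $G$ be regular on $Y\times\Aff^q$, let $\nu$ be a test density on $Y$, and let $K\subset\CC^q$ be compact. Suppose that $\ta_x(G_t)\ge a$ for $(x,t)\in\supp\nu\times K$. Then $K$ has a neighborhood $K'$ such that, for all $\varepsilon>0$ and $|\tau|\ge1$,
$$\sup_{t\in K'}\Big|\int e^{i\re(\tau G_t)}\nu\Big|\le C_\varepsilon|\tau|^{-2a+\varepsilon}.$$
\end{prop}
\begin{proof}
Call the integral $I(\tau,t)$. By Proposition \ref{prop:semi} (b), the hypothesis holds on the support of a cut-off function $\phi(t)\ge0$ which is equal to $1$ near a compact neighborhood $K'$ of $K$. For an integer $M\geq 1$, the moment $\int|I(\tau,t)|^{2M}\phi(t)\,dt$ is a single oscillatory integral on $Y^{2M}\times\Aff^q$, with phase
$$\sum_{j=1}^M\big(G(x_j,t)-G(x'_j,t)\big).$$
Restrict this phase to the slices where $t$ is constant. By Corollary \ref{cor:TS} and Proposition \ref{prop:semi} (a), its minimal exponent is at least $2Ma$ on the support of the amplitude. By \eqref{eq:O}, the moment is $O(|\tau|^{-4Ma+1})$.

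Suppose that $|I(\tau,t)|\ge|\tau|^{-2a}$ for some $t\in K'$. The gradient of $I$ in $t$ is $O(|\tau|)$. So $|I|$ keeps at least half of its value on a ball of radius $c|\tau|^{-2a-1}$ around $t$. Therefore
$$|I(\tau,t)|^{2M}\le C_M|\tau|^{-4Ma+1+2q(2a+1)}.$$
We conclude by taking $M$ large.
\end{proof}

\section{Degeneration of fiber integrals}\label{sec:fiber}
\subsection{The sharp estimate}
Let $f\colon X\to\Aff^r$ be a flat morphism from a smooth variety. Write $\langle y,w\rangle=\sum y_iw_i$. For $x\in X$, let $\mathbf e_x(f)$ be the least type of $\langle y,f-f(x)\rangle$ at the points $(x,y)$ with $y\ne0$. By homogeneity it is enough to take $|y|=1$. So the condition $\mathbf e_x(f)\succeq(a,m)$ is open, by Proposition \ref{prop:semi} (b).

We put $\check\theta(w)=\int e^{i\re\langle y,w\rangle}\theta(y)\,dy$, and we denote by $\Sz$ the space of the $\check\theta$ with $\theta\in C_c^\infty(\CC^r\setminus0)$. For $s\in\CC^r$ and $\rho\in\CC^\times$, we set
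$$F(\nu,\psi;s,\rho)=\int_X\psi\Big(\frac{f-s}{\rho}\Big)\,\nu .$$
If $\psi=\check\theta\in\Sz$, then
\begin{equation}\label{eq:F}
F(\nu,\psi;s,\rho)=\iint e^{i\re(\rho^{-1}\langle y,f-s\rangle)}\,\theta(y)\,dy\ \nu .
\end{equation}
The critical points of the phase $\langle y,f-s\rangle$ lie on $f=s$. Its type at $(x,y)$ is thus $\succeq\mathbf e_x(f)$, for all $s$ and all $y\neq0$.

\begin{theo}\label{thm:fiber}
Let $\nu$ be a test density such that $\mathbf e_x(f)\succeq(a,m)$ on $\supp\nu$, and let $\psi=\check\theta\in\Sz$.
\begin{enumerate}
\item There is a constant $C$ such that $|F(\nu,\psi;s,\rho)|\le C\,\omega_{a,m}(\rho)$ for all $s\in\CC^r$ and $0<\rho\le1/2$.
\item Suppose that $\nu\ge0$, and that $\nu$ is positive at a point $x\in f^{-1}(0)$ with $\mathbf e_x(f)=(a,m)$. If $\theta\ge0$ is radial and nonzero, then $F(\nu,\psi;0,\rho)/\omega_{a,m}(\rho)$ has a positive limit as $\rho\to0$.
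\end{enumerate}
\end{theo}

Part (b) follows from \eqref{eq:F} and Propositions \ref{prop:single} and \ref{prop:pos}. The rest of this section proves (a). We establish it along arcs, and then show that arcs suffice.

The statement is local on $X$. We choose \'etale coordinates $x$ and a coordinate ball $B$, such that $\mathbf e_x(f)\succeq(a,m)$ near $\overline B$. We write $\nu=\varphi\,dx$, $F(\varphi,\psi;s,\rho)$ and $\omega=\omega_{a,m}$. We fix an integer $L_0>2a+2\dim X$.

\begin{lem}\label{lem:eps}
Let $\psi\in\Sz$ and $0<\varepsilon<2a$. For all $\varphi\in C_c^\infty(B)$, $s\in\CC^r$ and $\rho>0$,
$$|F(\varphi,\psi;s,\rho)|\le C_{\psi,\varepsilon}\|\varphi\|_{C^{L_0}}\,\rho^{2a-\varepsilon}.$$
\end{lem}
\begin{proof}
This is clear if $\rho\ge1$, or if $s$ is at distance at least $1$ from $f(B)$. Otherwise, take a cut-off function $\phi$ equal to $1$ on $B$ and supported close to $\overline B$, and write
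$$\varphi(x)=\phi(x)\int e^{i\re\langle\xi,x\rangle}\widehat\varphi(\xi)\,d\xi .$$
Apply Proposition \ref{prop:unif} to the phases $\langle y,f-s\rangle+\langle\xi',x\rangle$, with amplitude $\phi\theta$ and parameters $(s,\xi')$, near $\xi'=0$. Taking $\xi'=\rho\xi$, we see that for some $c>0$ the frequencies $|\xi|\le c/\rho$ contribute $O(\|\widehat\varphi\|_{L^1}\rho^{2a-\varepsilon})$. The others contribute at most a constant times $\int_{|\xi|>c/\rho}|\widehat\varphi|$, which is $O(\|\varphi\|_{C^{L_0}}\rho^{2a})$.
\end{proof}

It will matter below that $L_0$ does not depend on $\varepsilon$.

\subsection{The estimate along arcs}
Fix a polynomial map $\mathbf s\colon\CC\to\CC^r$ and an integer $d\ge1$. For $\varphi\in C_c^\infty(B)$ and a Schwartz function $\psi$, put
$$\Phi_{\varphi,\psi}(t)=F(\varphi,\psi;\mathbf s(t),t^d).$$
Resolve the indeterminacies of the rational map $(f-\mathbf s(t))/t^d\colon X\times\Aff^1\dashrightarrow\mathbb P^r$. Since $\psi$ extends smoothly to $\mathbb P^r$, the function $\Phi_{\varphi,\psi}$ is, near $0$, the density of the direct image under $t$ of a test density on the resolution. So it has an expansion as in (B). The coefficients and the remainders are bounded by products of seminorms of $\varphi$ and $\psi$.

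\begin{lem}\label{lem:arc}
If $\psi\in\Sz$, every term in the expansion of $\Phi_{\varphi,\psi}$ is $O(\omega(|t|^d))$.
\end{lem}
\begin{proof}
Choose $\theta_1\in C_c^\infty(\CC)$ such that $\check\theta_1\ge0$ everywhere and $\check\theta_1\ge1$ near $1$. Let $\phi\ge0$ be a cut-off function equal to $1$ near $t=0$. The integral
$$\int|F(\varphi,\psi;\mathbf s(t),\rho)|^2\,\check\theta_1(t^d/\rho)\,\phi(t)\,dt$$
is an oscillatory integral with $\tau=1/\rho$, a fixed amplitude, and phase
$$\langle y,f(x)-\mathbf s(t)\rangle-\langle y',f(x')-\mathbf s(t)\rangle+wt^d .$$
By Corollary \ref{cor:TS} and Lemma \ref{lem:scale}, the type of this phase is $\succeq(2a+1/d,\,2m-1)$ at the points of the support where $t=0$. If $\supp\phi$ is small, this holds on the whole support. By \eqref{eq:O}, the integral is $O(|\rho|^{2/d}\omega(|\rho|)^2)$.

Substitute $\rho=z^d$ and $t=z\zeta$, and put $\psi^\zeta(w)=\psi(\zeta^dw)$. For a small disc $D$ centered at $1$, we obtain
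\begin{equation}\label{eq:mean}
\int_D|\Phi_{\varphi,\psi^\zeta}(z\zeta)|^2\,d\zeta=O\big(\omega(|z|^d)^2\big)\qquad(z\in\CC^\times,\ z\to0).
\end{equation}
Suppose that a term which is not $O(\omega(|t|^d))$ has a nonzero coefficient for $\zeta=1$. By continuity, the same is true for $\zeta$ near $1$. Distinct terms of the same order of magnitude are orthogonal on circles. So, for each such $\zeta$, the mean over $\arg z$ of $|\Phi_{\varphi,\psi^\zeta}(z\zeta)|^2/\omega(|z|^d)^2$ tends to infinity as $|z|\to0$. By Fatou's lemma, this contradicts \eqref{eq:mean}.
\end{proof}

To reduce to arcs we will need semi-algebraic test functions, which are only finitely differentiable. We therefore extend Lemma \ref{lem:arc} to an order of differentiability that does not depend on the arc.

Choose a radial nonincreasing $\theta_0\in C_c^\infty(\CC^r)$, constant near $0$, with $\int\check\theta_0=1$. Let $\Psi\in\Sz$ be the transform of $\theta_0(y/2)-\theta_0(y)\ge0$. For a function $\psi$ and $j\in\ZZ$, write $\psi_{[j]}(w)=2^{2rj}\psi(2^jw)$. Then
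\begin{equation}\label{eq:LP}
\Psi_{[j]}=(\check\theta_0)_{[j+1]}-(\check\theta_0)_{[j]} .
\end{equation}
Fix an integer $L_1\ge2r+2a+1$, and a ball $B'\Subset B$ with the same center as $B$.

\begin{lem}\label{lem:rough}
Let $\kappa\in C_c^{L_1}(\CC^r)$ be orthogonal to the polynomials of degree less than $L_1$. There is a constant $C$, depending on $\kappa$ and on the arc, such that for all $\varphi\in C_c^{L_0+1}(B')$ and all small $t>0$
$$|F(\varphi,\kappa;\mathbf s(t),t^d)|\le C\,\|\varphi\|_{C^{L_0+1}}\,\omega(t^d).$$
\end{lem}
\begin{proof}
Assume $\|\varphi\|_{C^{L_0+1}}=1$, and write $\rho=t^d$. By mollification, $\varphi=\sum_{i\ge0}\varphi_i$ with $\varphi_i\in C_c^\infty(B)$, $\|\varphi_i\|_{C^{L_0}}\le C2^{-i}$, and $\|\varphi_i\|_{C^L}\le C_L2^{iL}$ for all $L$. By \eqref{eq:LP}, $\kappa=\sum_{j\in\ZZ}\kappa_j$ with $\kappa_j=\kappa*\Psi_{[j]}\in\Sz$. Both series converge uniformly, and each Schwartz seminorm of $\kappa_j$ grows at most exponentially in $|j|$.

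Write $\Psi=\Psi'*\Psi$ with $\Psi'\in\Sz$. Taylor's formula and the vanishing of moments give $\|\kappa*\Psi'_{[j]}\|_{L^1}\le C2^{-L_1|j|}$. Moreover
$$F(\varphi_i,\kappa_j;s,\rho)=2^{2rj}\int(\kappa*\Psi'_{[j]})(w)\,F(\varphi_i,\Psi;s+\rho w,2^{-j}\rho)\,dw .$$
Put $J=i+|j|+1$ and $R(\rho)=\rho^{-2a}\Phi_{\varphi_i,\kappa_j}(t)$. By Lemma \ref{lem:eps},
\begin{equation}\label{eq:R1}
|R(\rho)|\le C_\varepsilon2^{-J}\rho^{-\varepsilon}\quad\text{for all small }\varepsilon>0 .
\end{equation}
By Lemma \ref{lem:arc}, there is a polynomial $Q$ of degree at most $m-1$, depending on $i$ and $j$, such that
\begin{equation}\label{eq:R2}
\big|R(\rho)-Q(|\log\rho|)\big|\le C2^{LJ}\rho^{\delta}.
\end{equation}
The constants $C$, $L$ and $\delta>0$ do not depend on $i$, $j$ or $\varphi$.

Take $K\ge(L+1)/\delta$ large, and $\varepsilon=1/(4K)$. For $\rho\ge2^{-2KJ}$, the bound \eqref{eq:R1} is $O(2^{-J/2})$. For $\rho\le2^{-KJ}$, the bound \eqref{eq:R2} is $O(2^{-J})$. Hence $Q=O(2^{-J/2})$ on the interval $[A,2A]$, where $A=KJ\log2$. By Lagrange interpolation, $Q(\lambda)=O(2^{-J/2}(\lambda/A)^{m-1})$ for $\lambda\ge A$. In both ranges we get $|R(\rho)|\le C2^{-J/2}|\log\rho|^{m-1}$. This is summable over $i$ and $j$.
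\end{proof}

\subsection{From arcs to a uniform bound}
A function is \emph{constructible} if it is a polynomial in globally subanalytic functions and in logarithms of positive globally subanalytic functions. Parameter integrals of bounded globally subanalytic functions over bounded subanalytic sets are constructible \cite{CLR,CM}.

\begin{lem}\label{lem:curve}
Let $A$ be the product of a compact real box and the interval $0<\rho\le1/2$. Let $H$ be a continuous constructible function on $A$, and $l\ge0$ an integer. Suppose that $H=O(|\log\rho|^l)$ along every real analytic arc $[0,\epsilon)\to\overline A$ which maps $(0,\epsilon)$ into $A$. Then $|H|\le C|\log\rho|^l$ on $A$.
\end{lem}
\begin{proof}
The subanalytic functions that occur in $H$ are analytic on a dense open subanalytic set. Apply the uniformization theorem and resolution of singularities \cite{BM} to the closure of their joint graph, with values taken in real projective lines. We obtain a compact analytic manifold and a surjective analytic map from it to $\overline A$, which is generically a local isomorphism. Locally on this manifold, $\rho$ and each of our functions is zero or a Laurent monomial times a unit. It is enough to work on an orthant $\{z_i>0\}$ of a small chart. There
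$$H=z^{-c}\sum_jA_j(z)(\log z)^j ,$$
where $c$ and $j$ are multi-indices, the sum is finite, and the $A_j$ are convergent power series.

The monomials $(\log z)^j$ are linearly independent over convergent power series. Let one coordinate tend to $0$, the others being fixed. The hypothesis then shows that $z^c$ divides every $A_j$. So we may assume $c=0$.

Now let $I$ be a nonempty set of indices. Use the arcs $z_i=t^{w_i}$ for $i\in I$, with arbitrary integers $w_i>0$ and the other coordinates fixed. They show that $A_j$ vanishes on $\{z_i=0,\ i\in I\}$ whenever $\sum_{i\in I}j_i>l$. Similarly, if $z_i$ does not divide $\rho$ and $j_i>0$, then $A_j$ vanishes on $\{z_i=0\}$.

Group the monomials of $A_j$ according to the set $I$ of variables which do not occur in them. The sum of one group is $O(\prod_{i\notin I}z_i)$, and this absorbs the factors $\log z_i$ with $i\notin I$. If the group is not empty, at most $l$ logarithmic factors remain. Each of them involves a variable dividing $\rho$, and so is $O(|\log\rho|)$.
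\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber} (a)]
Let $\kappa$ be the $L_1$-th Laplacian of $(c^2-|w|^2)_+^{3L_1+1}$. It is semi-algebraic and satisfies the hypothesis of Lemma \ref{lem:rough}. If $c$ is small, its Fourier transform has no zero on $\supp\theta$. Then $\psi=\kappa*\psi'$ with $\psi'$ a Schwartz function, so it is enough to prove the estimate with $\kappa$ in place of $\psi$.

We may assume that $\varphi$ is supported in a ball $B''\Subset B'$. Take a semi-algebraic $\phi\in C_c^{L_0+1}(B')$ equal to $1$ on $B''$. In real coordinates, put
$$\varphi_{x'}(x)=\phi(x)\prod_i\frac{(x_i-x'_i)_+^{L_0+2}}{(L_0+2)!},\qquad\text{so that}\qquad\varphi=\int\varphi_{x'}\cdot\Big(\prod_i\partial_i^{L_0+3}\Big)\varphi(x')\,dx'.$$
Thus it is enough to bound the constructible function
$$H(x',s,\rho)=\rho^{-2a}F(\varphi_{x'},\kappa;s,\rho)$$
by $C|\log\rho|^{m-1}$. Since $\kappa$ has compact support, we may take $(x',s)$ in a compact box.

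Consider a real analytic arc. If $\rho$ does not tend to $0$ on it, there is nothing to prove. Otherwise we reparametrize it so that $\rho=t^d$. The function $H$ is Lipschitz in $s$, with constant $O(\rho^{-2a-1})$. So we may replace $s(t)$ by a Taylor polynomial of high degree. The functions $\varphi_{x'}$ are bounded in $C^{L_0+1}$, and Lemma \ref{lem:rough} gives $H=O(|\log\rho|^{m-1})$ along the arc. We conclude by Lemma \ref{lem:curve}.
\end{proof}

\section{Regularity of the $L^2$-metric}\label{sec:L2}
We return to the setting of the introduction.

\subsection{Bases of any dimension}
By definition, $(\ta,m)$ is the least value of $\mathbf e_x(f)$ on $X_0$. By openness and properness, $\mathbf e_x(f)\succeq(\ta,m)$ above a neighborhood of $0$. Let $\phi\ge0$ be a cut-off function supported there, and equal to $1$ near $\overline U$. The function $u=\phi\,\|\eta\|^2$ is the density of $f_*\nu$, where $\nu$ is a positive multiple of
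$$(\phi\circ f)\,|\eta\wedge df_1\wedge\dots\wedge df_r|^2 .$$
By the Kulikov hypothesis, $\nu$ is positive along $X_0$.

\begin{proof}[Proof of Theorem \ref{A}]
Put $u_j=u*\Psi_{[j]}$, so that $u_j(s)=2^{2rj}F(\nu,\Psi;s,2^{-j})$. By Theorem \ref{thm:fiber}, for large $j$,
\begin{equation}\label{eq:uj}
\|u_j\|_\infty\asymp u_j(0)\asymp2^{-2\gamma j}j^{m-1}.
\end{equation}
By \eqref{eq:LP}, we have $u*(\check\theta_0)_{[J]}=u*\check\theta_0+\sum_{0\le j<J}u_j$. It is enough to treat $\rho=2^{-J}$.

(a) Let $E(\rho)$ be the right hand side of the statement. Summing \eqref{eq:uj}, we see that the supremum norm of $u*(\check\theta_0)_{[J]}$ and its value at $0$ are both $\asymp E(\rho)$. Choose a Schwartz function $\psi\ge0$, at least $1$ on the unit ball, whose spectrum lies in a ball around $0$ where $\theta_0$ is constant. Then $u*\psi_{[J]}=u*(\check\theta_0)_{[J]}*\psi_{[J]}$, and the upper bound follows since $u\ge0$. Conversely, $\check\theta_0$ decreases rapidly. So $|u*(\check\theta_0)_{[J]}(0)|$ is at most a constant times the left hand side of (a), plus $O(\rho)$. This gives the lower bound.

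(b) The series $\sum u_j$ converges uniformly, so $u$ is continuous. Bernstein's inequality gives $\|\Delta_h^qu_j\|_\infty\le C\min(1,2^j\rho)^q\|u_j\|_\infty$ for $|h|\le\rho$. As $0<2\gamma<q$, summation over $j$ gives the upper bound. For the converse, a partition of unity on the spectrum gives a finite decomposition $\Psi=\sum_i\Delta^q_{h_i}\psi_i$, with $|h_i|\le1$ and $\psi_i\in\Sz$. Hence
$$u_J(0)=\sum_i\big(\Delta^q_{\rho h_i}u\big)*(\psi_i)_{[J]}(0).$$
This is at most a constant times the left hand side of (b), plus $O(\rho^{q})$. Now use \eqref{eq:uj}.

(c) If $q<2\gamma$, then $\sum u_j$ converges in $C^q$ by Bernstein's inequality. By \cite{CDM}, $X_0$ is $k$-rational if and only if $\gamma>k$. In particular $X_0$ is reduced. Integrating near one of its smooth points shows that $u(0)>0$, so the extension is a metric. Conversely, suppose that $u$ is $C^q$ near $0$. All moments of $\Psi$ vanish, so Taylor's formula gives $u_j(0)=o(2^{-qj})$. By \eqref{eq:uj}, $q<2\gamma$.
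\end{proof}

\begin{remark}
Let $f$ be any proper flat morphism of smooth varieties, and $E$ a holomorphic vector bundle on $X$ with a smooth hermitian metric. The same proof gives the upper bounds of Theorem \ref{A} for the $L^2$-norm of every section of $f_*(K_{X/S}\otimes E)$. The lower bounds hold if the section is nonzero at one point of $X_0$ where $\mathbf e_x(f)=(\ta,m)$.
\end{remark}

\begin{remark}\label{rem:multiple}
Let $p$ be an odd positive integer. Consider, over a small disc, the abelian threefolds with period matrices
$$\begin{pmatrix}i&t^p&0\\t^p&i&0\\0&0&i\end{pmatrix}.$$
The involution $(t,z_1,z_2,z_3)\mapsto(-t,z_1+\frac12,-z_2,-z_3)$ acts freely. The quotient is a Calabi--Yau family over the disc with coordinate $s=t^2$, with smooth total space. The form $\eta=dz_1\wedge dz_2\wedge dz_3$ is a frame of its Hodge bundle, and it vanishes to first order along the reduced special fiber. So the local structure of the morphism and of the divisor of $\eta$ does not depend on $p$. But $\|\eta\|^2$ is proportional to
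$$1-(\operatorname{Im}t^p)^2=1+\tfrac12\re s^p-\tfrac12|s|^p,$$
which is $C^{p-1}$ and not $C^p$. Hence no formula for the regularity in terms of local singularities can cover all non-Kulikov families.
\end{remark}

\subsection{The limit Hodge structure}
Let $r=1$, and let $\mathcal M=\mathcal H^0f_+\mathcal O_X$ be the Gauss--Manin system of degree $n$ cohomology. We have $H^n_{\lim}=\bigoplus_{0<\lambda\le1}\Gr_V^\lambda\mathcal M$, and $s\partial_s=\lambda-1+N$ on each summand. Our convention is that the monodromy is $\exp(2\pi i\,s\partial_s)$.

We use Saito's direct image theorem \cite{Sai}. It identifies $\Gr_V^\lambda\mathcal M$, compatibly with $N$, with the middle hypercohomology of the de Rham complex of $\Gr_V^\lambda\mathcal B_f$. The subspace $F^{n-p}$ is the image of the hypercohomology of a subcomplex whose coefficients lie in $F_p\Gr_V^\lambda\mathcal B_f$.

\begin{proof}[Proof of Theorem \ref{B}]
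Part (a) is \eqref{eq:dens} for $g=f$. The constant is positive by Proposition \ref{prop:pos}, because $\nu$ is positive along $X_0$.

For (b), write $\ta=k+\lambda$ with $0<\lambda\le1$. By (V), we have $F_{k-1}\mathcal B_f\subseteq V^1$ and $F_k\mathcal B_f\subseteq V^\lambda$. The first inclusion shows that $F_{k-1}\Gr_V^{\lambda'}\mathcal B_f=0$ for $\lambda'<1$. The second shows that $N=t\partial_t$ kills $F_{k-1}\Gr_V^1\mathcal B_f$. So the monodromy is trivial on $F^{n-k+1}$.

The section $\eta\otimes\partial_t^k\delta$ maps to $\partial_s^k\eta\in V^\lambda\mathcal M$. Its class $v\in\Gr_V^\lambda\mathcal M$ lies in $F^{n-k}$, and $N^{\ell+1}v=0$ by \eqref{eq:div}. In particular $v\in W_{n+\ell}$. Let $h$ be the flat hermitian form with $h(\eta,\eta)=\|\eta\|^2$. Then
$$\partial_s^k\bar\partial_s^k\|\eta\|^2=h(\partial_s^k\eta,\partial_s^k\eta)=|s|^{2\lambda-2}\Big(h\big(e^{N\log|s|^2}v,v\big)+o(1)\Big).$$
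Differentiate termwise the expansion behind (a). We find that the left hand side is equivalent to a nonzero multiple of $|s|^{2\lambda-2}|\log|s||^\ell$. Hence $h(N^\ell v,v)\ne0$. Since $W_{n-\ell-1}$ is orthogonal to $W_{n+\ell}$, it follows that $v\notin W_{n+\ell-1}$.

Finally, $F^{n-k+1}\Gr_V^\lambda\mathcal M$ is zero if $\lambda<1$. If $\lambda=1$, it lies in $\ker N\subseteq W_n$, and $\ell\ge1$. In both cases it is contained in $W_{n+\ell-1}$. So $v$ has a nonzero class in $\Gr_F^{n-k}\Gr^W_{n+\ell}$, with eigenvalue $\exp(2\pi i\ta)$. The monodromy does not fix $v$, because $\lambda<1$ or $Nv\ne0$.
\end{proof}

\section{Regularity of the BCOV metric}\label{sec:bcov}
Since $f$ is a flat local complete intersection, its cotangent complex $\mathbb L_{X/S}=[f^*\Omega_S\to\Omega_X]$ commutes with base change. The same is true of the K\"ahler extension
$$\widetilde\lambda_\bcov=\bigotimes_{p=0}^n\big(\det Rf_*L\Lambda^p\mathbb L_{X/S}\big)^{(-1)^pp},$$
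which over a curve is the line bundle of \cite[Sec.~4]{EFM}. Over the smooth locus, the curvature of the BCOV metric is $\chi/12$ times that of the $L^2$-metric \cite[Thm.~4.9]{FLY}.

\begin{proof}[Proof of Theorem \ref{C}]
For any frame $\Theta$, the function
$$w=\log\|\Theta\|^2_\bcov+\sum_ic_i\log|\delta_i|^2-\frac\chi{12}\log\|\eta\|^2$$
is pluriharmonic off the discriminant. At a general point of a divisorial component, choose \'etale coordinates $z_1,\dots,z_r$ in which this component is $z_1=0$. Nearby, $w=c\log|z_1|^2+\re\sum_{j\in\ZZ}a_j(z_2,\dots,z_r)z_1^j$, with $c$ constant and the $a_j$ holomorphic.

By generic smoothness, fixing general values of $z_2,\dots,z_r$ gives a Kulikov family over a curve, with smooth total space. On such a curve $w$ is bounded, by \cite[Thms.~A and C]{EFM} and the choice of the $c_i$. Hence $c=0$, and $a_j=0$ for $j<0$. So $w$ extends pluriharmonically outside a set of codimension two, and then to a neighborhood of $0$ by Hartogs' theorem. After multiplying $\Theta$ by a unit we have $w=0$, which is the first assertion.

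The second assertion follows from Theorem \ref{A} (c). For the last one, take the logarithm in Theorem \ref{B} (a). There $P(0)>0$, and $\log P$ may be replaced by a Taylor polynomial of high degree.
\end{proof}

\end{document}
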